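# Neutralization of giant black hole ringings in massive gravity for all multipoles and both parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In massive gravity, the quasinormal excitation factors of the Schwarzschild black hole are resonant functions of the graviton mass. Numerical waveforms for the odd-parity dipole indicate that the corresponding giant ringings do not materialize. We prove that they cannot occur in any multipole $\ell\ge1$ of the Fierz-Pauli field, for either parity, any graviton mass and arbitrary compactly supported initial data. The monopole is covered above its instability threshold. At all times, the signal in a detector is bounded in terms of the initial energy by an explicit expression which has no resonance and whose numerical constant is optimal. Moreover, any frequency band lying below the graviton mass is exponentially confined near the black hole. The proof rests on an identity which writes the energy as a sum of nonnegative terms, one of them located on the horizon. It also shows that the five-dimensional black string has no nonspherical growing mode with nonzero wave number.

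## I. INTRODUCTION

In Ref. [1], Décanini, Folacci and Ould El Hadj asked whether the giant ringings which they had predicted for a Schwarzschild black hole (BH) [2] survive in complete waveforms. The prediction came from the excitation factors of the quasinormal modes (QNMs), which peak at critical values of $\tilde\alpha=2M\mu$ (here $M$ is the BH mass and $\mu$ the graviton mass). They found that the ringings are neutralized, and attributed this to the quasibound states (QBSs) and to the evanescence of the waves which could excite the QNMs.

Their evidence for the spin-2 field is numerical. It concerns the odd-parity $\ell=1$ mode, Gaussian initial data and a few values of $\tilde\alpha$. The other multipoles, which obey coupled equations, were left open. They matter because the peak of the excitation factor can grow very fast with $\ell$: for a scalar field it is about $21$, $2\times10^3$ and $7\times10^5$ for $\ell=2,3,4$ [2].

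A general proof of neutralization must in particular exclude unbounded growth. The Fierz-Pauli equations coincide with the perturbation equations of a black string [3,4], whose monopole is unstable at small $\mu$ [5]. For the other multipoles, spectra and waveforms have been computed numerically [4,6], and partial stability results exist in the limit of large dimension [7]. Very recently, Gannouji, Rodríguez Baez and Rozas-Rojas [8] found a positive conserved norm for odd parity and $\ell\ge2$. For even parity and $\ell\ge2$, they exclude growth only in the eikonal limit. To our knowledge, neither boundedness nor mode stability has been proved for the nonspherical even-parity sector.

In this article, we establish the following results for every $\mu>0$, every $\ell\ge1$ and both parities:

(i) The conserved energy is positive and bounds the waveform at all times, with a gain which does not increase with $\mu$ or $\ell$ (Theorem 1).

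(ii) The part of the waveform with frequencies $|\omega|\le\Omega<\mu$ falls off exponentially with distance, uniformly in time and in $\ell$ (Theorem 2). This is a rigorous version of the evanescence mechanism of Ref. [1].

(iii) There is no growing mode (Theorem 3).

Several ingredients are borrowed. The energy is the canonical energy of Hollands and Wald [9], and the positivity of its kinetic part is due to Prabhu and Wald [10]. The splitting of the Euclidean action into a transverse-traceless (TT) part and a negative conformal part goes back to Ref. [11]. Gross, Perry and Yaffe [12] found that the TT part has a single, spherical, negative mode, which Reall [13] related to the threshold of the string instability. The new step is the identity (11). It removes the conformal part at the price of a horizon term, and this term has the favorable sign. We combine it with a quantitative lower bound for the TT part, which we prove in full.

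We set $\hbar=c=G=1$, write the exterior metric as $-f\,dt^2+f^{-1}dr^2+r^2d\sigma_2^2$, and use

$$u=\frac{2M}{r},\qquad f=1-u,\qquad N=\sqrt f,\qquad \kappa=\frac1{4M},\qquad L=\ell(\ell+1).$$

Pointwise norms are sums of squares of components in the static orthonormal frame. The volume element of a slice $t=\mathrm{const}$ is $dV$.

## II. WAVEFORMS GENERATED BY ARBITRARY INITIAL DATA AND ABSENCE OF GIANT RINGINGS

### A. Theoretical considerations

#### 1. Construction of the energy

The Fierz-Pauli field satisfies [4]

$$\Box h_{ab}+2(\mathring Rh)_{ab}-\mu^2h_{ab}=0,\qquad \nabla^ah_{ab}=0,\qquad h^a{}_a=0, \tag{1}$$

where $(\mathring Rh)_{ab}=R_{acbd}h^{cd}$. We call a smooth real solution *admissible* if its Cauchy data at $t=0$ have compact support in $r>2M$. By finite speed of propagation, this remains true at every $t$.

We add a flat coordinate $z$ of period $2\pi/\mu$. Then $\mathsf h=\sqrt2\cos(\mu z)\,h$ solves the linearized vacuum Einstein equations on the black string. Let $(\Sigma,\gamma)$ be a slice $t=\mathrm{const}$ of the string, with indices $I=(i,z)$, connection $D$ and Laplacian $\Delta$. Its boundary $\mathcal H=\{r=2M\}$ is totally geodesic, and $\rho$ denotes the proper distance to it. Integrals over $\Sigma$ and $\mathcal H$ are averaged over $z$. All perturbations below satisfy $\partial_z^2=-\mu^2$.

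For a function $n$ on $\Sigma$ we define

$$B[n]=DDn-n\,\mathrm{Ric}_\gamma,\qquad P[n]=B[n]-\gamma\,\Delta n,\qquad \xi[n]=N\,Dn-n\,DN .$$

The background equations are $R_\gamma=0$ and $B[N]=0$. They imply

$$\operatorname{tr}B[n]=\Delta n,\qquad D^JP_{IJ}[n]=0,\qquad \mathcal L_{\xi[n]}\gamma=2NB[n]. \tag{2}$$

We also use the Euclidean string $g_E=N^2d\tau^2+\gamma$, where $\tau$ has period $2\pi/\kappa$. It is complete and Ricci flat, it has bounded geometry, and $\mathcal H$ is a smooth submanifold of codimension two. A tensor on it is called *static* if it is invariant under translations and reflection of $\tau$. The $L^2$ product of static tensors is $\langle T,T'\rangle=\int_\Sigma N\,T\cdot T'$. The index $0$ refers to the unit vector along $\partial_\tau$.

Let $\delta G$ and $\delta R$ be the linearized Einstein tensor and scalar curvature of $g_E$. The operator $\delta G$ is symmetric and annihilates Lie derivatives of $g_E$. A static metric has Ricci components $-\Delta N/N$ and $\mathrm{Ric}_\gamma-DDN/N$. For a pure lapse perturbation $Z[n]=2Nn\,d\tau^2$, this gives

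$$\delta G_{00}[Z[n]]=0,\qquad \delta G_{IJ}[Z[n]]=-\frac{P_{IJ}[n]}{N},\qquad \delta R[Z[n]]=-\frac{2\Delta n}{N}. \tag{3}$$

Now put

$$q_{IJ}=\mathsf h_{IJ},\qquad \beta_I=\mathsf h_{tI},\qquad n_0=-\frac{\mathsf h_{tt}}{2N},\qquad k=\frac{\partial_tq-\mathcal L_\beta\gamma}{2N},\qquad \pi=k-\gamma\operatorname{tr}k .$$

At each $t$, we regard $q$ as a static Euclidean tensor with $q_{00}=0$. The linearized Hamiltonian constraint, momentum constraint and evolution equation are then

$$\delta G_{00}[q]=0,\qquad D^J\pi_{IJ}=0,\qquad \partial_t\pi_{IJ}=-N\,\delta G_{IJ}[q]+P_{IJ}[n_0]. \tag{4}$$

We define

$$E[h]=K+S[q],\qquad K=\int_\Sigma N\,\pi\cdot k,\qquad S[T]=\tfrac12\langle T,\delta G[T]\rangle . \tag{5}$$

This is a local integral of the Cauchy data, and $E/16\pi$ is the physical energy.

To see that $E$ is conserved, insert (4) into $dK/dt=2\int_\Sigma Nk\cdot\partial_t\pi$. The lapse term is $2\int_\Sigma N\pi\cdot B[n_0]=\int_\Sigma\pi\cdot\mathcal L_{\xi[n_0]}\gamma$, which vanishes by the momentum constraint. By the Hamiltonian constraint, the shift term is $\langle\delta G[q],\mathcal L_\beta g_E\rangle=0$. What remains is $-\langle\partial_tq,\delta G[q]\rangle=-dS[q]/dt$.

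#### 2. Extraction of the transverse-traceless contribution

We shall twice solve a Poisson equation on $\Sigma$ with a smooth compactly supported source. We do so on the two-sheeted slice obtained by reflection across $\mathcal H$, where $-\Delta\ge\mu^2$ on the functions considered. The solution is unique and smooth, and it decays exponentially with all its derivatives. It is odd or even in $\rho$ according to the extension chosen for the source.

*Kinetic part* [10]. Let $\alpha$ be the odd solution of $\Delta\alpha=-\operatorname{tr}k$, and put $\tilde k=k+B[\alpha]$. This tensor is traceless. The vector $\xi[\alpha]$ vanishes on $\mathcal H$, so (2) gives $\int_\Sigma N\pi\cdot B[\alpha]=\int_\Sigma NP[\alpha]\cdot B[\alpha]=0$. Replacing $k$ by $\tilde k$ therefore does not change $K$, and

$$K=\int_\Sigma N|\tilde k|^2 . \tag{6}$$

*Potential part.* On the Euclidean string, let

$$b[T]=\operatorname{div}T-\tfrac12\nabla\operatorname{tr}T,\qquad Q(T)=\|\nabla T\|^2-2\langle T,\mathring RT\rangle .$$

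The standard formula $\delta\mathrm{Ric}[T]=-\frac12\nabla^2T-\mathring RT+\frac12\mathcal L_{b[T]}g_E$ yields

$$S[T]=\tfrac14Q(T)-\tfrac12\|b[T]\|^2-\tfrac18\|\nabla\operatorname{tr}T\|^2,\qquad \delta R[T]=\operatorname{div}b[T]-\tfrac12\nabla^2\operatorname{tr}T . \tag{7}$$

This extends $S$ to the Sobolev space $H^1$. By density, $S$ and $\delta R$ are invariant under $T\to T+\mathcal L_\eta g_E$ for $\eta\in H^2$.

A gauge transformation can remove both negative terms in (7) only if $\delta R[T]=0$. We can arrange this by adding a lapse perturbation, but $Z[n]$ is in general singular on $\mathcal H$. We cancel the singularity by displacing the horizon. Let $n$ be the *even* solution of $2\Delta n=N\,\delta R[q]$, and put

$$Y=Z[n]+\kappa^{-2}\mathcal L_{\xi[n]}g_E .$$

Its components are

$$Y_{IJ}=\frac{2N}{\kappa^2}B_{IJ}[n],\qquad Y_{00}=\frac{2}{\kappa^2}\left[\frac{\kappa^2-|DN|^2}{N}\,n+Dn\cdot DN\right]. \tag{8}$$

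Since $N=\kappa\rho+O(\rho^3)$ is odd in $\rho$ and $n$ is even, these components are smooth on $\Sigma$ up to $\mathcal H$ and vanish there. Hence $|Y|=O(\rho)$, $|\nabla Y|=O(1)$ and $|\nabla\nabla Y|=O(\rho^{-1})$. In particular $Y\in H^1$.

A tube $\rho=\epsilon$ has area $O(\epsilon)$, so it contributes nothing to the following integrations by parts on the Euclidean string. First, $\delta R[q+Y]=0$, which holds for $\rho>0$ by (3), holds everywhere in the sense of distributions. Second, $S[Y]$ is still given by (5).

Now solve $-\nabla^2\eta=b[q+Y]$. Since $-\nabla^2\ge\mu^2$, there is a unique solution $\eta\in H^2$, and it is static. Define

$$\Phi=q+Y+\mathcal L_\eta g_E\in H^1 .$$

Because $b[\mathcal L_\eta g_E]=\nabla^2\eta$, we have $b[\Phi]=0$. Equation (7) then gives $\nabla^2\operatorname{tr}\Phi=0$, so $\operatorname{tr}\Phi=0$. Thus $\Phi$ is TT and

$$\tfrac14Q(\Phi)=S[q+Y]=S[q]+\langle Y,\delta G[q]\rangle+S[Y]. \tag{9}$$

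The middle term vanishes, because $\delta G[q]$ is divergence free, has no $00$ component, and has compact support away from $\mathcal H$. For the last term we use (2), (3) and $\xi[n]|_{\mathcal H}=-\kappa n\,\partial_\rho$. The outward normal of $\Sigma$ is $-\partial_\rho$, so

$$S[Y]=-\frac1{\kappa^2}\int_\Sigma D^I\!\left(P_{IJ}[n]\,\xi^J[n]\right)=-\frac1\kappa\int_{\mathcal H}n\,P_{\rho\rho}[n]. \tag{10}$$

On $\mathcal H$ we have $(\mathrm{Ric}_\gamma)_{\rho\rho}=-1/(4M^2)$, and therefore $P_{\rho\rho}[n]=-\Delta_{\mathcal H}n+n/(4M^2)$. Combining (6), (9) and (10), we obtain

$$\boxed{\,E=\int_\Sigma N|\tilde k|^2+\frac14Q(\Phi)+4M\int_{\mathcal H}\left(|D_{\mathcal H}n|^2+\frac{n^2}{4M^2}\right).} \tag{11}$$

The construction commutes with rotations, so $\Phi$ contains only the multipoles present in $h$.

#### 3. Lower bound for each multipole

We now show that, for a static tensor $\Phi\in H^1$ of multipole $\ell$,

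$$Q(\Phi)\ge\int_\Sigma N\,m_\ell^2\,|\Phi|^2,\qquad m_\ell^2(r)=\begin{cases}\mu^2+(\ell-1)(\ell-2)/r^2,&\ell\ge1,\\ \mu^2-\mu_t^2,&\ell=0,\end{cases} \tag{12}$$

where the threshold $\mu_t$ is defined in case (iii) below. Since $\mathcal H$ has codimension two, smooth tensors with compact support in $r>2M$ are dense in $H^1$. It is enough to consider those.

The $z$ derivatives supply the term $\mu^2$. The rest of $Q$ splits into forms on the four-dimensional Euclidean Schwarzschild metric. They act on two scalars ($\Phi_{zz}$ and the trace of $\Phi_{ab}$), the vector $\Phi_{az}$, and the traceless part $T_{ab}$ of $\Phi_{ab}$.

The scalar and vector forms contain no curvature term. They are nonnegative, which suffices for $\ell\le2$. For larger $\ell$, we keep their angular derivatives, multiplied by $r^2$. These give the factor $L$ for a scalar. For a vector with radial and tangential amplitudes $a_1,a_2$ (with $a_1=0$ for odd parity), they give

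$$(L+2f)a_1^2+(L-1+f)a_2^2-4\sqrt{Lf}\,a_1a_2\ge(L-1-2\sqrt L)(a_1^2+a_2^2).$$

Since $2\sqrt L\le2\ell+1$, the last factor is at least $(\ell+1)(\ell-2)$, which is enough.

It remains to treat $T$. We use an orthonormal frame $(e_0,e_1,e_A)$ with $e_1$ radial, and the connection $\hat D$ of the unit sphere. Let $\mathcal Y$, $\mathcal Y_A$, $\mathcal Y_{AB}$ be normalized real scalar, vector and traceless tensor harmonics. They satisfy

$$\int|\hat D\mathcal Y_A|^2=L-1,\qquad \int|\hat D\mathcal Y_{AB}|^2=L-4,\qquad \int\mathcal Y^{AB}\hat D_A\mathcal Y_B=\sqrt{\frac{L-2}{2}},$$

and $\hat D^A\mathcal Y_A=-\sqrt L\,\mathcal Y$ for even parity. We write

$$T_{00}=\Big(\frac\chi2-\frac\psi{\sqrt2}\Big)\mathcal Y,\quad T_{11}=\Big(\frac\chi2+\frac\psi{\sqrt2}\Big)\mathcal Y,\quad T_{1A}=\frac v{\sqrt2}\mathcal Y_A,\quad T_{AB}=-\frac\chi2\mathcal Y\delta_{AB}+\Theta\,\mathcal Y_{AB},$$

and set $w=\chi+\psi/\sqrt2$. For odd parity $\chi=\psi=0$, for $\ell=1$ we have $\Theta=0$, and for $\ell=0$ we have $v=\Theta=0$. With $x=(\chi,\psi,v,\Theta)$, the integral of $|T|^2$ over the unit sphere is $|x|^2$.

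The nonzero angular derivatives are

$$\begin{aligned}
r\nabla_CT_{00}&=\hat D_CT_{00},& r\nabla_CT_{1A}&=\hat D_CT_{1A}+N(T_{11}\delta_{AC}-T_{AC}),\\
r\nabla_CT_{11}&=\hat D_CT_{11}-2NT_{1C},& r\nabla_CT_{AB}&=\hat D_CT_{AB}+N(\delta_{AC}T_{1B}+\delta_{BC}T_{1A}).
\end{aligned}$$

Their squares integrate over the unit sphere to

$$L(\chi^2+\psi^2)+(L-1+5f)v^2+(L-4+2f)\Theta^2+4fw^2-4Nv\big(\sqrt{2L}\,w+\sqrt{L-2}\,\Theta\big).$$

Similarly, $r^2|\nabla_0T|^2$ gives $u^2(4\psi^2+v^2)/(4f)$. The eigenvalues of $\mathring R$ on $(\chi,\psi,v,\Theta)$ are $(4,-2,1,-2)M/r^3$. The four-dimensional form is therefore

$$Q_4(T)=\int_{2M}^\infty\big(r^2f|x'|^2+W\big)\,dr, \tag{13}$$

where a prime denotes $d/dr$ and

$$\begin{aligned}
W={}&(L-4u)\chi^2+\Big(L+2u+\frac{u^2}f\Big)\psi^2+\Big(L-2+6f+\frac{u^2}{4f}\Big)v^2+(L-2)\Theta^2\\
&+4fw^2-4Nv\big(\sqrt{2L}\,w+\sqrt{L-2}\,\Theta\big).
\end{aligned} \tag{14}$$

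We shall use the Hardy inequality

$$\int r^2f\,a'^2\,dr\ge-\int\frac{(r^2fy')'}{y}\,a^2\,dr, \tag{15}$$

valid for any positive function $y$, since the difference of the two sides is $\int r^2fy^2[(a/y)']^2dr$. For $y=r^{-s}$, the right-hand side is $\int(s-s^2f)a^2dr$.

**(i) The case $\ell=1$.** Here

$$W=4(Nw-v)^2+(2-4u)\chi^2+\Big(2+2u+\frac{u^2}f\Big)\psi^2+\Big(6f-4+\frac{u^2}{4f}\Big)v^2 .$$

Direct differentiation shows that $(r^2fy')'/y$ equals $2-4u$ for $y=r^{-2}$, and $6f-4+u^2/(4f)$ for $y=Nr^{-2}$. We apply (15) to $\chi$ and $v$ with these two functions and obtain $Q_4\ge0$.

**(ii) The case $\ell\ge2$.** By (15) with $s=1$, it is enough to prove that

$$\widetilde W=W+\big[u-(\ell-1)(\ell-2)\big]|x|^2\ge0 .$$

Note that $L-(\ell-1)(\ell-2)=4\ell-2$. Apart from the term $4fw^2$, the coefficients of $\chi^2$ and $\psi^2$ in $\widetilde W$ are at least $4\ell-2-3u>0$, and $\chi^2+\psi^2\ge\frac23w^2$. The terms containing $\Theta$ are at least

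$$4(\ell-1)\Theta^2-4N\sqrt{L-2}\,v\Theta\ge-(\ell+2)fv^2 .$$

Dropping $u^2v^2/(4f)$ and using $f+u=1$, we find

$$\widetilde W\ge c_1w^2+c_2v^2-4\sqrt{2Lf}\,vw,$$

$$c_1=\tfrac83(\ell+1)f+\tfrac23(4\ell-5)u,\qquad c_2=3\ell f+(4\ell-3)u .$$

Both coefficients are positive, and

$$c_1c_2-8Lf=fu\Big[\tfrac83(\ell+1)(\ell-3)+2\ell(4\ell-5)\Big]+\tfrac23(4\ell-5)(4\ell-3)u^2 .$$

The bracket equals $4$ for $\ell=2$ and is positive for $\ell\ge3$. Hence $\widetilde W\ge0$.

**(iii) The case $\ell=0$.** We define $\mu_t$ as the smallest nonnegative number such that $Q_4(T)\ge-\mu_t^2\|T\|^2$ in this sector, so that (12) holds by definition. Thus $-\mu_t^2$ is the negative eigenvalue of Ref. [12], which marks the monopole instability threshold [13]. Its published numerical value corresponds to $2M\mu_t\approx0.876$ [8].

One can show without numerics that $2M\mu_t\le1$. Adding $\|T\|^2/(2M)^2$ to $Q_4$ adds $u^{-2}|x|^2$ to $W$. The inequality of arithmetic and geometric means gives $u^{-2}+8u\ge6$, that is, $u^{-2}+2u\ge6f$. Moreover $6\psi^2+4w^2\ge3\chi^2$. Applying (15) to $\chi$ with $s=3$ then leaves

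$$(3-9f-4u+u^{-2}+3f)\chi^2=(u^{-2}+2u-3)\chi^2\ge0 .$$

This completes the proof of (12).

### B. Results and discussions

#### 1. Amplitude of the waveforms

We describe a detector by a smooth compactly supported symmetric tensor $\Lambda^{ij}$, or vector $J^i$, in $r>2M$.

**Theorem 1.** *Let $h$ be admissible and contain only multipoles $\ge\ell$, of either parity. Assume that $\ell\ge1$ and $\mu>0$, or that $\ell=0$ and $\mu>\mu_t$. Then $E[h]>0$ unless $h=0$, and for all $t$*

$$\left|\int\Lambda^{ij}h_{ij}\,dV\right|^2\le4E\int\left(|\Lambda|^2+\frac{2|D_i\Lambda^{ij}|^2}{\mu^2}+\frac{(D_iD_j\Lambda^{ij})^2}{\mu^4}\right)\frac{dV}{N\,m_\ell^2}, \tag{16}$$

$$\left|\int J^i\,\frac{h_{ti}}N\,dV\right|^2\le4E\int\left(\frac{|J|^2}{2\mu^2}+\frac{(D_iJ^i)^2}{\mu^4}\right)\frac{dV}N . \tag{17}$$

*For every $\mu>0$ and $\ell\ge1$, the constant $4$ in (16) is optimal. Moreover, for any $r_1>2M$,*

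$$\sup_{t\in\mathbb R,\ r\ge r_1}|h|^2\le C\sum_{j=0}^4E[\partial_t^jh], \tag{18}$$

*where $C$ depends only on $M$, $r_1$ and $\mu$.*

*Proof.* The weight $m_\ell^2$ is nondecreasing in $\ell$. Hence (11) and (12) give, at every time,

$$\int_\Sigma N|\tilde k|^2+\frac14\int_\Sigma N\,m_\ell^2\,|\Phi|^2\le E. \tag{19}$$

We now recover $h$ from $\Phi$ and $\tilde k$. On $\Sigma$ we have $\Phi=q+\mathcal L_\Xi\gamma$, with $\Xi=\kappa^{-2}\xi[n]+\eta$ and $q_{Iz}=0$. Thus $\Phi_{zz}=2\partial_z\Xi_z$ and $\Phi_{iz}=\partial_z\Xi_i+D_i\Xi_z$. Likewise $\tilde k_{zz}=-\mu^2\alpha$ and $\tilde k_{iz}=\partial_z[D_i\alpha-\beta_i/(2N)]$. Eliminating $\Xi$ and $\alpha$ gives

$$q_{ij}=\Phi_{ij}+\frac2{\mu^2}D_{(i}\partial_z\Phi_{j)z}-\frac1{\mu^2}D_iD_j\Phi_{zz},\qquad \frac{\beta_i}N=\frac2{\mu^2}\big(\partial_z\tilde k_{iz}-D_i\tilde k_{zz}\big). \tag{20}$$

Contract these identities with $\sqrt2\cos(\mu z)\Lambda^{ij}$ and $\sqrt2\cos(\mu z)J^i$, and integrate by parts. The Cauchy-Schwarz inequality and (19) give (16) and (17). The remaining component is $h_{tt}=f\gamma^{ij}h_{ij}$, so $E=0$ forces $h=0$.

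For optimality, take odd-parity data with $h_{ti}=\partial_th_{ij}=0$, and with $\partial_th_{ti}$ fixed by $\nabla^ah_{ai}=0$. The other constraints hold by parity and time symmetry. Give the orthonormal components of $h_{ij}$ a fixed bump profile in $r/R$, supported in $R<r<2R$. As $R\to\infty$, Eq. (7) gives $E=\frac14\mu^2[1+o(1)]\int N|h|^2dV$. With $\Lambda^{ij}=Nh^{ij}$, the ratio of the two sides of (16) at $t=0$ tends to $1$.

For (18), cover $r\ge r_1$ with balls of a fixed small radius and bounded overlap. By (19) and (20), the squared $H^{-2}$ norms of $h(t)$ on slightly larger balls sum to at most $CE[h]$. The same holds for each $\partial_t^jh$, which is also admissible. In the static frame, the wave equation in (1) reads

$$N^{-1}D^i(ND_ih)-\mu^2h=f^{-1}\big(\partial_t+Mr^{-2}\mathfrak b\big)^2h-2\mathring Rh, \tag{21}$$

where the constant matrix $\mathfrak b$ generates radial boosts. The left-hand side is uniformly elliptic on these balls. Interior estimates bound $\partial_t^jh$ in $L^2$ for $j\le2$, and then $h$ in $H^2$. In three dimensions, $H^2$ controls the supremum. ∎

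Equation (16) is the neutralization statement. For a given detector and a given initial energy, its right-hand side decreases with $\mu$, does not increase with $\ell$, and has no feature at the critical masses. Suppose that a ringing is visible at some instant, in the sense that the rest of the signal is at most half as large. Its value is then at most twice the square root of that right-hand side. Any larger QNM term must be canceled by the other contributions to the waveform, whatever the size of the excitation factor.

Since $E^{1/2}$ is a norm, (16) and (17) extend to the completion of the admissible solutions. This completion contains the Gaussian data of Ref. [1].

#### 2. Evanescence below the mass threshold

**Theorem 2.** *Let $h$ be as in Theorem 1. Let $F(t)$ be a real Schwartz function whose Fourier transform is supported in $[-\Omega,\Omega]$, with $\Omega<\mu$, and let $h_F=F*h$ be the filtered waveform. If $0<p<(\mu^2-\Omega^2)^{1/2}$, then*

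$$|h_F|\le C\,\|F\|_{L^1}\,E[h]^{1/2}\,e^{-pr}\qquad\text{for all }t\text{ and }r\ge3M, \tag{22}$$

*where $C$ depends only on $M$, $\mu$, $\Omega$ and $p$.*

*Proof.* Normalize $\|F\|_{L^1}E^{1/2}=1$. We use Bernstein's inequality: a bounded function $G(t)$ with frequencies in $[-\Omega,\Omega]$ satisfies $\sup\|\partial_tG\|\le\Omega\sup\|G\|$. By duality, it also holds for functions with values in a Hilbert space. Together with the $H^{-2}$ bound and the elliptic estimates above, it shows that $h_F$ is bounded in $L^2(r\ge5M/2)$ and pointwise, uniformly in $t$.

We now use an Agmon weight [14]. Let $\varpi=\vartheta(r)\,e^{p\min(r,R')}$, where the smooth cutoff $\vartheta$ vanishes for $r\le R$ and equals $1$ for $r\ge R+M$. The quantity

$$A^2=\sup_t\int N\varpi^2|h_F|^2dV$$

is finite. Multiply (21) for $h_F$ by $-N\varpi^2h_F$, integrate, and estimate the time derivatives by Bernstein's inequality. This gives

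$$\int N\Big[|D(\varpi h_F)|^2+\big(\mu^2\varpi^2-|D\varpi|^2\big)|h_F|^2\Big]dV\le\Big(\Omega^2+\frac{C_1}R\Big)A^2,$$

with $C_1$ independent of $R\ge3M$ and $R'$. For $r\ge R+M$ we have $|D\varpi|\le p\varpi$, while the shell $R<r<R+M$ contributes at most a constant $C_2(R)$. Taking the supremum over $t$ yields

$$\big(\mu^2-p^2-\Omega^2-C_1/R\big)A^2\le C_2(R).$$

Fix $R$ so that the bracket is positive, and let $R'\to\infty$. Then $e^{pr}h_F$ is bounded in $L^2(r\ge5M/2)$. Bernstein's inequality gives the same for its time derivatives, and the elliptic estimate for (21) gives (22). ∎

For the odd-parity dipole, Ref. [1] finds the largest excitation coefficient at $\tilde\alpha\approx0.888$, where $2M\operatorname{Re}\omega_0\approx0.853$. Any $\Omega$ between $\operatorname{Re}\omega_0$ and $\mu$ is allowed in Theorem 2, so a whole band around the quasinormal frequency is exponentially small for a distant observer. The same conclusion holds for every QNM with $0<\operatorname{Re}\omega<\mu$, in every multipole covered by Theorem 1. The frequencies above $\Omega$, including those near $\mu$ where the QBSs accumulate, remain subject to Theorem 1.

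#### 3. Absence of growing modes

Fix a multipole, and let $\mathcal O(\omega)$ be the radial operator obtained from the wave equation in (1) for the time dependence $e^{-i\omega t}$. As in Ref. [1], we define boundary conditions by analytic continuation. An ingoing family $\phi^{\rm in}_\omega$ solves $\mathcal O(\omega)\phi=0$, is holomorphic in $\operatorname{Im}\omega>0$, and decays exponentially in the tortoise coordinate $r_*$ toward the horizon when $\operatorname{Im}\omega$ is large. An outgoing family $\phi^{\rm up}_\omega$ is defined in the same way at infinity. A *growing mode* is a nonzero solution $e^{-i\omega_*t}\phi$ of all of Eqs. (1), with $\operatorname{Im}\omega_*>0$ and $\phi=\phi^{\rm in}_{\omega_*}=\phi^{\rm up}_{\omega_*}$ for two such families.

**Theorem 3.** *There is no growing mode with $\ell\ge1$ for any $\mu>0$, and none with $\ell=0$ for $\mu>\mu_t$.*

*Proof.* Let $\tilde h$ solve the wave equation in (1), without the constraints. Put $V_a=\nabla^b\tilde h_{ab}$ and

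$$\bar h_{ab}=\tilde h_{ab}-\frac2{\mu^2}\nabla_{(a}V_{b)}+\frac1{\mu^4}\nabla_a\nabla_b\nabla^cV_c,\qquad (\Pi\tilde h)_{ab}=\bar h_{ab}-\frac13\Big(g_{ab}-\frac{\nabla_a\nabla_b}{\mu^2}\Big)\bar h^c{}_c .$$

On a Ricci-flat background, the Lichnerowicz wave operator commutes with traces, divergences and symmetrized gradients. Hence $\Pi\tilde h$ solves all of Eqs. (1), and $\Pi$ is the identity on their solutions.

Let $\tilde h$ now be the retarded solution for a smooth compactly supported source $\zeta(t)\sigma$ of the given multipole, with $\sigma$ independent of $t$. We choose $\zeta$ so that its Fourier transform satisfies $\hat\zeta(\omega_*)\ne0$. In the static frame, $r\tilde h$ obeys a wave system in $(t,r_*)$ with bounded coefficients. For large $\operatorname{Im}\omega$, the Laplace transform of $\tilde h$ is therefore $\hat\zeta(\omega)\mathcal O(\omega)^{-1}\sigma$, where the inverse selects the unique solution decaying at both ends.

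Once the source has stopped, $\Pi\tilde h$ coincides with an admissible solution. By Theorem 1, it is bounded in time on compact sets, with a bound depending on finitely many derivatives of $\sigma$. Consequently,

$$\hat\zeta(\omega)\,\Pi(\omega)\,\mathcal O(\omega)^{-1}\sigma \tag{23}$$

continues holomorphically to $\operatorname{Im}\omega>0$. This remains true if $\sigma$ depends holomorphically on $\omega$ with fixed support.

Suppose that a growing mode exists. Let $\vartheta$ be a smooth cutoff equal to $0$ near the horizon and to $1$ near infinity, and set $\phi_\omega=(1-\vartheta)\phi^{\rm in}_\omega+\vartheta\phi^{\rm up}_\omega$. Then $\mathcal O(\omega)\phi_\omega=(\omega-\omega_*)\sigma_\omega$, with $\sigma_\omega$ holomorphic and compactly supported. For this source, (23) equals $\hat\zeta(\omega)\Pi(\omega)\phi_\omega/(\omega-\omega_*)$. It has the nonzero residue $\hat\zeta(\omega_*)\phi$ at $\omega_*$, which is a contradiction. ∎

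In five-dimensional terms [3,4], every growing mode of the Schwarzschild black string with nonzero wave number along the string is spherically symmetric.

## III. CONCLUSION

We have proved that the neutralization of giant ringings, observed in Ref. [1] for the odd-parity dipole, holds for the whole nonspherical Fierz-Pauli field on the Schwarzschild BH, at every graviton mass. For $\mu>\mu_t$, and in particular for $\tilde\alpha>1$, it holds for the complete field. The positive energy (11) limits the response to any admissible perturbation through the bound (16), and frequency bands below the graviton mass are exponentially confined.

Some limitations should be noted. The results are linear. They concern data supported away from the horizon and their limits in the energy norm, so they do not directly cover a point particle crossing the horizon, as in Ref. [6]. They give bounds and no decay rate; pointwise late-time asymptotics are known for a massive scalar field [15] and remain to be proved for the spin-2 field. We have also not proved that the QBSs dominate the surviving signal, which remains a numerical observation of Ref. [1].

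Finally, the identity (11) uses the staticity of the background. A rotating BH has superradiant instabilities [4], so no bound like (16) can be expected there for all data and all times. The separation of variables recently found by Dias and Santos [16] may help to decide whether giant ringings are also neutralized in that case.
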